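\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spr}[1]{\langle #1\rangle}

\begin{document}

\title[Relativistic Coulomb systems to all orders]{Bound states and heat kernels of relativistic Coulomb systems to all orders in the fine structure constant}
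\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study atoms and molecules with any number of electrons and with the non-local relativistic kinetic energy. We prove that their heat kernels, simple eigenvalues and eigenfunctions have complete asymptotic power series in $\alpha$ and $\alpha\log\alpha$, where $\alpha$ is the fine structure constant. For kernels and eigenfunctions the expansions hold pointwise, with all derivatives, away from collisions. Degenerate levels are also treated. The results apply to the Chandrasekhar operator and to the no-pair Dirac--Coulomb and Dirac--Coulomb--Breit operators with free projections. For $\sqrt{-\Delta+1}-\kappa/|x|$ we prove that the series of every eigenvalue converges to that eigenvalue when $\kappa$ is small.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\N$, write $x=(x_1,\dots,x_N)\in\R^{3N}$, and let $P=(p_1,\dots,p_N)$ be the dual variable. Functions of $P$ are identified with Fourier multipliers. In atomic units, the relativistic kinetic energy of $N$ electrons is
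\[
T_\alpha(P):=\sum_{j=1}^N\tau_\alpha(p_j),\qquad
\tau_\alpha(p):=\frac{\sqrt{1+\alpha^2|p|^2}-1}{\alpha^2}=\frac{|p|^2}{1+\spr{\alpha p}},
\]
where $\spr{p}:=\sqrt{1+|p|^2}$ and $\alpha\ge0$ is the fine structure constant, that is, the inverse speed of light. We study the non-local Schr\"odinger operators
\begin{equation}\label{eq:H}
H_\alpha=T_\alpha+U_\alpha^*VU_\alpha,\qquad U_\alpha(P):=u(\alpha p_1)\otimes\dots\otimes u(\alpha p_N),
\end{equation}
in $\cH=L^2(\R^{3N};(\C^{d_1})^{\otimes N})$. The nuclei occupy a finite set $\mathcal R\subset\R^3$, and we make two assumptions.

\medskip
\begin{itemize}
\item[\textbf{(A1)}] The function $u$ is smooth on $\R^3$, its values are $d_2\times d_1$ matrices, and $|\partial^\beta u(p)|\le c_\beta\spr{p}^{-|\beta|}$ for every multi-index $\beta$.
\smallskip
\item[\textbf{(A2)}] The potential $V$ is a finite sum of terms $v(x_j-R)$ with $R\in\mathcal R$ and $v(x_i-x_j)$ with $i\ne j$. Each $v$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-1$, and its values are Hermitian operators on $(\C^{d_2})^{\otimes N}$.
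\end{itemize}
\medskip

For $u=1$ and Coulomb potentials, $H_\alpha$ is the Chandrasekhar operator of an atom or a molecule. Another choice of $u$ gives the no-pair Dirac--Coulomb operator, with or without the Breit interaction; see Example \ref{ex:models}. For small $\alpha$ the operator $H_\alpha$ is self-adjoint and bounded below (Lemma \ref{lem:resolvent}).

The simplest case is one spinless electron and one nucleus of charge $Z$. Then $1+\alpha^2H_\alpha$ is unitarily equivalent to
\begin{equation}\label{eq:herbst}
h_\kappa=\sqrt{-\Delta+1}-\frac{\kappa}{|x|},\qquad\kappa=Z\alpha,
\end{equation}
the operator studied by Weder \cite{Weder} and Herbst \cite{Herbst}. Building on \cite{CMS,BGJP}, Jakubowski, Kaleta and Szczypkowski \cite{JKS} obtained pointwise bounds for its eigenfunctions and heat kernel. They showed in particular that the ground state is comparable to $|x|^{-\delta}$ near the origin, with $\delta=\delta(\kappa)>0$, and that it decays at the exponential rate $\sqrt{1-E^2}$. Such bounds hold up to constant factors, and they involve the eigenvalue $E$, for which no closed formula is known. Our aim is to describe eigenvalues, eigenfunctions and heat kernels up to an arbitrary power of $\alpha$, for any number of electrons and nuclei.

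We call a function $F$ of small $\alpha>0$, with values in a Banach space $X$, \emph{expandable} if there are $F_{jl}\in X$ such that for every $k\in\N$
\begin{equation}\label{eq:expandable}
F(\alpha)=\sum_{j=0}^{k-1}\sum_{l=0}^{j}F_{jl}\,\alpha^j\log^l\alpha+O\big(|\alpha\log\alpha|^k\big),\qquad\alpha\to0.
\end{equation}
In other words, $F$ has an asymptotic power series in $\alpha$ and $\alpha\log\alpha$. The coefficients are unique. Expandability in $C^\infty$ of an open set means expandability in every $C^m$-norm on compact subsets. The set of configurations without collisions is
\[
\Omega:=\{x\in\R^{3N}:\ x_j\notin\mathcal R\text{ for all }j,\ \ x_i\ne x_j\text{ for all }i\ne j\}.
\]
We write $\cH'$ for $\cH$ or, if $V$ commutes with permutations of the particles, for the antisymmetric or the symmetric subspace of $\cH$. We begin with bound states.

\begin{theorem}\label{th:bound}
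Assume \textup{(A1)} and \textup{(A2)}. Let $E_0$ be an isolated eigenvalue of $H_0$ in $\cH'$ of multiplicity $\nu<\infty$, and let $E_1(\alpha)\le\dots\le E_\nu(\alpha)$ be the eigenvalues of $H_\alpha$ in $\cH'$ which tend to $E_0$ as $\alpha\to0$.
\begin{itemize}
\item[(a)] If $\nu=1$, then $E_1(\alpha)$ is expandable. With a suitable choice of phase, the normalized eigenfunction is expandable in $C^\infty(\Omega)$.
\item[(b)] For any $\nu$, the span of the corresponding eigenfunctions has an orthonormal basis which is expandable in $C^\infty(\Omega)$ and in which the matrix of $H_\alpha$ is expandable.
\item[(c)] For any $\nu$, there are real algebraic functions $e_{ij}$, defined near $-\infty$, such that
\[
E_i(\alpha)=\sum_{j=0}^{k-1}e_{ij}(\log\alpha)\,\alpha^j+O(\alpha^{k-1/2}),\qquad 1\le i\le\nu,\quad k\in\N.
\]
\end{itemize}
\end{theorem}

By (b), a degenerate level which does not split, such as a spin multiplet of the Chandrasekhar operator, is expandable. The statements about eigenvalues also hold for moving nuclei (Remark \ref{rem:moving}). The pointwise statements cannot hold uniformly up to the collisions, because by \cite{JKS} the ground state of \eqref{eq:herbst} is unbounded, while its non-relativistic limit is bounded.

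For the one-electron Dirac operator the non-relativistic limit is a regular perturbation problem, and the eigenvalues are analytic in $\alpha^2$; see Titchmarsh \cite{Titchmarsh}, Hunziker \cite{Hunziker75}, and Gesztesy, Grosse and Thaller \cite{GGT}. For the square-root operator, convergence of semigroups and resolvents is known, see Ichinose \cite{Ichinose} and Stockmeyer \cite{Stockmeyer}, but the perturbation is singular. If one inserts $\tau_\alpha=|p|^2/2-\alpha^2|p|^4/8+\alpha^4|p|^6/16-\dots$ into the Rayleigh--Schr\"odinger series, then the cusp of the hydrogen ground state already produces divergent integrals at order $\alpha^4$.

Odd powers and logarithms of $\alpha$ are familiar from calculations at low orders. Le Yaouanc, Oliver and Raynal \cite{LOR} found them for \eqref{eq:herbst} and computed the levels with zero angular momentum to order $\kappa^7$; see also the survey \cite{LS}. For two electrons the no-pair term of order $\alpha^3$ is due to Sucher \cite{Sucher58}. Expansions of this type, including a term $\alpha^4\log\alpha$, are used to fit high-precision no-pair energies \cite{JFM,FM}, and formal higher-order calculations continue \cite{ZYT}. Rigorous expansions to all orders exist for different problems, for instance for non-relativistic electrodynamics with an ultraviolet cut-off \cite{BFP} and for the smooth ground states of a nonlinear Dirac--Coulomb system \cite{CGZ}. We know of no earlier proof that the operators \eqref{eq:H} admit an expansion to all orders, even for $N=1$.

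We deduce Theorem \ref{th:bound} from the following result on heat kernels. It needs no assumption on the spectrum.

\begin{theorem}\label{th:heat}
Assume \textup{(A1)} and \textup{(A2)}. For every $t>0$ the kernel of $e^{-tH_\alpha}$ is smooth on $\Omega\times\Omega$ and expandable in $C^\infty(\Omega\times\Omega)$. The same holds for the kernel of $f(H_\alpha)$, for every Schwartz function $f$ on $\R$.
\end{theorem}

The difficulty is that the potential must be kept to all orders at momenta of size $1$, that the kinetic energy cannot be expanded at momenta of size $1/\alpha$, and that groups of particles can collide on any intermediate scale. Our proof has two main steps. First we consider a single term of the perturbation series and write the small parameter as a product of $k$ independent ratios of scales. If one of the $k$ corresponding ranges contains no momentum, then the dependence on that ratio is smooth, up to an integer power. If all ranges are occupied, then Hardy's inequality gives $k$ small factors. This yields an approximate Euler differential equation for the term, and hence its expansion (Section \ref{sec:series}). Next we sum the series above an intermediate momentum $\Lambda$, where finitely many terms suffice. The resulting expansion depends on $\Lambda$, but $H_\alpha$ does not, and this forces the coefficients to converge as $\Lambda\to\infty$ (Section \ref{sec:heat}).

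The division of momenta into soft and hard ones goes back to Weinberg \cite{Weinberg} and Hepp \cite{Hepp}. It underlies the known expansions of individual Feynman integrals \cite{Smirnov,BS,Jantzen}. An intermediate cut-off is the basic idea of effective field theory for bound states, see Caswell and Lepage \cite{CL}. To obtain pointwise statements we use the deformation method of Hunziker \cite{Hunziker86}, which was applied to regularity questions by Jecko \cite{Jecko}.

Finally, we prove that for the operator \eqref{eq:herbst} the series represents the eigenvalue exactly. For integers $n>\ell\ge0$, let $E_{n\ell}(\kappa)$ be the $(n-\ell)$-th eigenvalue of the radial part of $h_\kappa$ with angular momentum $\ell$.

\begin{theorem}\label{th:conv}
For all $n>\ell\ge0$ there is a function $\Phi_{n\ell}$, holomorphic near the origin of $\C^2$, such that
\[
E_{n\ell}(\kappa)=\Phi_{n\ell}(\kappa,\kappa\log\kappa)\qquad\text{for all sufficiently small }\kappa>0.
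\]
Moreover,
\begin{equation}\label{eq:LOR}
E_{n0}(\kappa)=1-\frac{\kappa^2}{2n^2}-\Big(\frac1{n^3}-\frac3{8n^4}\Big)\kappa^4+\frac{8\kappa^5}{3\pi n^3}+\frac{\kappa^6\log\kappa}{n^3}+O(\kappa^6).
\end{equation}
\end{theorem}

This is the counterpart, for the square-root operator, of the analyticity of the Dirac levels. The low-order formula \eqref{eq:LOR} is due to \cite{LOR}. We include a short proof because it shows that the logarithms cannot be omitted. Theorem \ref{th:conv} is proved in Section \ref{sec:herbst}, independently of the other results. We do not claim convergence for more than one electron or nucleus.

Below, $c$ denotes a constant whose value may change, and $f\asymp g$ means that $f/g$ lies between two positive constants. We write $\cB(X,Y)$ for the bounded operators from $X$ to $Y$, and $H^s$ for the Sobolev spaces on $\R^{3N}$. Assumptions (A1) and (A2) are in force throughout.

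\section{Relativistic Schr\"odinger operators with singular potentials}

\subsection{Free operators}
Put $\gamma_\alpha:=(1+T_\alpha)^{-1}$. For $0\le\alpha\le1$ and $\Lambda\ge1$ we have
\begin{equation}\label{eq:T}
T_\alpha(P)\asymp\frac{|P|^2}{1+\alpha|P|},\qquad
\frac{|P|}{T_\alpha(P)+\Lambda^2}+\I_{\{|P|\ge\Lambda\}}|P|\gamma_\alpha(P)\le c\Big(\alpha+\frac1\Lambda\Big).
\end{equation}
Choose $c_0>0$ such that $T_\eps+\I_{\{|P|\le1\}}\ge2c_0(1+T_\eps)$ for $0\le\eps\le1$, and define
\[
g=g(P,\eps,\zeta):=\big(T_\eps(P)+\I_{\{|P|\le1\}}-\zeta\big)^{-1},\qquad0<\eps\le1,\quad\zeta\in\C,\ |\zeta|\le c_0.
\]

\begin{lemma}\label{lem:symbols}
Let $G$ be any of $g$, $U_\eps g$, $gU_\eps^*$, $U_\eps gU_\eps^*$. The following hold for all $j,l,\beta$, uniformly in $\eps$ and $\zeta$.
\begin{itemize}
\item[(a)] $|\partial_\eps^j(\eps\partial_\eps)^lG|\le c|P|^j\gamma_\eps(P)$ for all $P$.
\item[(b)] $|\partial_P^\beta\partial_\zeta^j(\eps\partial_\eps)^lG|\le c\gamma_\eps(P)$ for $|P|>1$.
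\item[(c)] If $|P|>1$ and $1\le r\le1/\eps$, then
\[
G(rP,\eps,\zeta)=r^{-2}G(P,r\eps,\zeta/r^2),\qquad\gamma_\eps(rP)\asymp r^{-2}\gamma_{r\eps}(P).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\tau_\eps(p)=|p|^2a(\eps p)$, where $a(p)=(1+\spr p)^{-1}$ satisfies $|\partial^\beta a|\le ca\spr p^{-|\beta|}$. Applying $\eps\partial_\eps$ replaces $a$ and $u$ by $p\cdot\nabla a$ and $p\cdot\nabla u$, which obey the same upper bounds. Since $\eps/\spr{\eps p}\le1/\spr p$, we get
\begin{equation}\label{eq:tau}
|\partial_\eps^j(\eps\partial_\eps)^l\tau_\eps|\le c|p|^j\tau_\eps,\qquad
|\partial_p^\beta(\eps\partial_\eps)^l\tau_\eps|\le c\spr p^{-|\beta|}(1+\tau_\eps).
\end{equation}
The same derivatives of $u(\eps p)$ are bounded by $c|p|^j$ and $c\spr p^{-|\beta|}$, respectively. As $|g|\le\gamma_\eps/c_0$, the chain and product rules give (a) and (b). Part (c) follows from $T_\eps(rP)=r^2T_{r\eps}(P)$, $U_\eps(rP)=U_{r\eps}(P)$ and \eqref{eq:T}.
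\end{proof}

\begin{example}\label{ex:models}
Let
\[
V(x)=-\sum_{j}\sum_{R\in\mathcal R}\frac{Z_R}{|x_j-R|}+\sum_{i<j}\frac1{|x_i-x_j|}.
\]

(a) \emph{The Chandrasekhar operator} \cite{LiebSeiringer} is $H_\alpha=T_\alpha+V$, so that $u$ is the identity matrix.

(b) \emph{The no-pair Dirac--Coulomb operator} with free projections \cite{BR,Sucher80} corresponds to $d_1=2$, $d_2=4$ and
\[
u(p)=\frac1{\sqrt{2\spr p(\spr p+1)}}\begin{pmatrix}(\spr p+1)I_2\\ \boldsymbol\sigma\cdot p\end{pmatrix},
\]
where $\boldsymbol\sigma$ is the vector of Pauli matrices. Indeed, $u(\alpha p)$ is an isometry onto the positive spectral subspace of the free Dirac operator.

(c) \emph{The no-pair Dirac--Coulomb--Breit operator} is obtained from (b) by adding, for each pair $i<j$, the term $v(x_i-x_j)$ with
\[
v(y)=-\frac{\mathbf a_i\cdot\mathbf a_j}{2|y|}-\frac{(\mathbf a_i\cdot y)(\mathbf a_j\cdot y)}{2|y|^3}.
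\]
Here $\mathbf a_j$ is the vector of Dirac matrices acting on the $j$-th particle.

In all three cases $H_0$ is the usual non-relativistic Coulomb Hamiltonian. In (c) this is because $u(0)^*\mathbf a\,u(0)=0$.
\end{example}

\subsection{Resolvents}
Hardy's inequality in $\R^3$ gives
\begin{equation}\label{eq:Hardy}
\big\||x_j-R|^{-1}\psi\big\|+\big\||x_i-x_j|^{-1}\psi\big\|\le c\big\||P|\psi\big\|,\qquad\psi\in H^1,
\end{equation}
with $c$ independent of $R$. In particular $V\in\cB(H^1,L^2)$.

\begin{lemma}\label{lem:resolvent}
There are $\alpha_0,c_*>0$ such that for $0\le\alpha\le\alpha_0$ the operator $H_\alpha$ is self-adjoint on the domain of $T_\alpha$, $H_\alpha>-c_*$, and $S_\alpha:=(H_\alpha+c_*)^{-1}$ satisfies $\|(1+T_\alpha)S_\alpha\|\le c$. Moreover, $\|S_\alpha-S_0\|\to0$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
Let $F_\alpha=(T_\alpha+c_*)^{-1}$. By \eqref{eq:T} and \eqref{eq:Hardy}, the norm of $VU_\alpha F_\alpha$ is as small as we wish if $c_*$ is large and $\alpha_0$ is small. The Kato--Rellich theorem and the Neumann series give the first assertions and the formula
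\[
S_\alpha=F_\alpha-F_\alpha U_\alpha^*\big(1+VU_\alpha F_\alpha U_\alpha^*\big)^{-1}VU_\alpha F_\alpha .
\]
From $\tau_0=\tau_\alpha+\alpha^2\tau_\alpha^2/2$ and \eqref{eq:T} we get $0\le F_\alpha-F_0\le c\alpha^2/(1+\alpha|P|)$. Also $|U_\alpha-U_0|\le c\alpha|P|$. Thus $F_\alpha$, $F_\alpha U_\alpha^*$, $U_\alpha F_\alpha$ and $U_\alpha F_\alpha U_\alpha^*$ converge in $\cB(L^2,H^1)$, and $S_\alpha$ converges in norm.
\end{proof}

\subsection{Regularity away from collisions}

\begin{lemma}\label{lem:regularity}
For $\eta\in C_c^\infty(\Omega)$ and $m\in\N$, the operators $\eta S_\alpha^m$ are bounded from $L^2$ to $H^m$, uniformly in $0<\alpha\le\alpha_0$.
\end{lemma}

\begin{proof}
Let $X\in C_c^\infty(\R^3\setminus\mathcal R;\R^3)$ be a vector field with flow $\Phi_s$, and put
\[
A=\frac12\sum_{j=1}^N\big(X(x_j)\cdot p_j+p_j\cdot X(x_j)\big).
\]
The unitary group $e^{isA}$ moves every particle by $\Phi_s$. It preserves the Schwartz space and the space $H^1$, which is the domain of $H_\alpha$. For an operator $B$ write $B(s)=e^{isA}Be^{-isA}$, and let $B^{(l)}$ be the $l$-th derivative at $s=0$. We claim that
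\begin{equation}\label{eq:comm}
\|H_\alpha^{(l)}\psi\|\le c_l\|(1+T_\alpha)\psi\|,\qquad0<\alpha\le\alpha_0.
\end{equation}

For $|s|\le1$ we have $|\Phi_s(y)-\Phi_s(z)|\asymp|y-z|$, and all $s$-derivatives of $\Phi_s(y)-\Phi_s(z)$ are $O(|y-z|)$. The flow fixes the nuclei. Hence all derivatives of $V(s)$ are dominated by sums of Coulomb potentials and belong to $\cB(H^1,L^2)$. The derivatives of $\tau_\alpha(p_j)$ and $u(\alpha p_j)$ are iterated commutators with a scalar first-order operator in $x_j$. By \eqref{eq:tau}, the symbols $\tau_\alpha$ and $u(\alpha\,\cdot)$ lie uniformly in the classes with metric $\mathrm dx^2+\spr p^{-2}\mathrm dp^2$ and weights $1+\tau_\alpha$ and $1$. These weights are slowly varying and temperate uniformly in $\alpha$, because
\[
1+\tau_\alpha(p)\le c\,(1+\tau_\alpha(q))\,(1+\spr p/\spr q)^2 .
\]
By the composition and boundedness theorems \cite[Theorems 18.5.4 and 18.6.3]{Hormander}, the commutators stay in the same classes. So $\tau_\alpha^{(l)}(1+\tau_\alpha)^{-1}$ is uniformly bounded on $L^2$, and $U_\alpha^{(l)}$ is uniformly bounded on $L^2$ and on $H^1$. The product rule and $\|\psi\|_{H^1}\le c\|(1+T_\alpha)\psi\|$ give \eqref{eq:comm}. These bounds and Taylor's formula, applied first to Schwartz functions, also show that $H_\alpha(s)$ is smooth in $s$ with values in $\cB(H^1,L^2)$.

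It follows that $S_\alpha(s)$ is smooth with values in $\cB(L^2,H^1)$. The derivative $S_\alpha^{(l)}$ is a linear combination of products $S_\alpha H_\alpha^{(l_1)}S_\alpha\cdots H_\alpha^{(l_r)}S_\alpha$, so it is bounded in $\cB(L^2,H^1)$ uniformly in $\alpha$. If $\psi$ is in the domain of $A^l$, then differentiating $e^{isA}S_\alpha\psi=S_\alpha(s)e^{isA}\psi$ gives
\[
(iA)^lS_\alpha\psi=\sum_{j=0}^l\binom lj S_\alpha^{(j)}(iA)^{l-j}\psi\in H^1 .
\]
Since $A\in\cB(H^1,L^2)$, induction on $m$ yields $\|A^lS_\alpha^m\|\le c$ for $l\le m$.

Now fix $x^0\in\Omega$ and $j$. Choose $X$ equal to a coordinate vector near $x_j^0$ and to zero near the other points $x_i^0$. Near $x^0$, the operator $iA$ is then one of the $3N$ partial derivatives, and each of them arises in this way. If $\eta$ is supported close to $x^0$, then all pure derivatives of $\eta S_\alpha^m\psi$ of order at most $m$ have norm at most $c\|\psi\|$. Plancherel's theorem and a partition of unity finish the proof.
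\end{proof}

\section{Expansion of the perturbation series}\label{sec:series}

\subsection{Two criteria for expandability}
Let $\cP_k$ be the space of functions $\sum_{0\le l\le j\le k}F_{jl}\alpha^j\log^l\alpha$ with coefficients in a given Banach space. It is invariant under dilations of $\alpha$, and $\cP_k\cP_m\subset\cP_{k+m}$ when the coefficients can be multiplied. A function is expandable if and only if, for every $M$, it differs from an element of some $\cP_k$ by $O(\alpha^M)$. Products of expandable functions are expandable. By Taylor's formula, so are smooth functions of expandable matrices.

The first criterion says that it is enough to approximate on each scale separately, with no bound on the coefficients.

\begin{lemma}\label{lem:glue}
Suppose that for every $M\in\N$ there are $k$ and $c$ with the following property: for each small $\beta>0$ there is $\pi_\beta\in\cP_k$ such that $\|F-\pi_\beta\|\le c\beta^M$ on $[\beta/4,\beta]$. Then $F$ is expandable.
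\end{lemma}

\begin{proof}
Let $\beta$ run through the powers of $1/2$. The function $r\mapsto(\pi_\beta-\pi_{\beta/2})(\beta r)$ belongs to $\cP_k$ and is $O(\beta^M)$ on $[1/4,1/2]$. Its coefficients are fixed linear combinations of its values at finitely many points of this interval, so they are $O(\beta^M)$. Scaling back, we see that the coefficient of $\alpha^j\log^l\alpha$ in $\pi_\beta-\pi_{\beta/2}$ is $O(\beta^{M-j}|\log\beta|^k)$, and hence $O(\beta^{M-j-1/2})$.

We sum these geometric bounds. For $j<M$, the coefficient in $\pi_\beta$ has a limit as $\beta\to0$ and is within $O(\beta^{M-j-1/2})$ of it. For $j\ge M$, the coefficient in $\pi_\beta$ is itself $O(\beta^{M-j-1/2})$. The limits define $\pi\in\cP_{M-1}$ with $\|F-\pi\|\le c\beta^{M-1/2}$ on each interval $[\beta/4,\beta]$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $F:(0,1]\to\C$ be smooth and bounded. Suppose that for every $k\in\N$ there is a monic polynomial $Q_k$, all of whose zeros are simple integers, such that
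\[
|Q_k(\eps\partial_\eps)^kF(\eps)|\le C_k\,\eps^{k-1/2},\qquad0<\eps\le1.
\]
Then for every $k$ there is $\pi\in\cP_{k-1}$ with $|F-\pi|\le c\eps^{k-1/2}$. The constant $c$ and the coefficients of $\pi$ are bounded in terms of $k$, $Q_k$, $C_k$ and $\sup|F|$.
\end{lemma}

\begin{proof}
For an integer $j$, the operator $\eps\partial_\eps-j$ has a bounded right inverse on continuous functions with the norm $\sup\eps^{1/2-k}|f(\eps)|$. It is $f\mapsto\eps^j\int_a^\eps r^{-j-1}f(r)\dd r$, where $a=0$ if $j<k$ and $a=1$ otherwise. Hence $F=F_0+O(\eps^{k-1/2})$ with $Q_k(\eps\partial_\eps)^kF_0=0$. The function $F_0$ is a linear combination of $\eps^j\log^l\eps$ with $Q_k(j)=0$ and $l<k$. It is bounded, so no negative $j$ occurs, and its coefficients are controlled by equivalence of norms in finite dimension. We put the terms with $j\ge k$ into the remainder. By uniqueness of asymptotic expansions, the terms containing $\eps^j$ are the same for all $k>j$. Taking $k=j+1$ shows that only $l\le j$ occurs.
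\end{proof}

\subsection{A single term of the series}
For $\Lambda\ge1$, let $\Pi_\Lambda$ be the projection $\I_{\{|P|\le\Lambda\}}$ and let $V_\Lambda(x):=\Lambda^{-1}V(x/\Lambda)$. Thus $V_\Lambda$ is the potential $V$ with the nuclei moved to $\Lambda\mathcal R$. Define
\[
D_n(\eps):=\Pi_1\,g\,\big(U_\eps^*V_\Lambda U_\eps\,g\big)^n\,\Pi_1,\qquad n\ge0,\quad0<\eps\le1.
\]
By \eqref{eq:T} and \eqref{eq:Hardy}, there is a constant $C$ such that
\begin{equation}\label{eq:Dn}
\|D_n(\eps)\|\le C^{n+1}\qquad\text{for all }n,\eps,\zeta,\Lambda.
\end{equation}

\begin{proposition}\label{prop:term}
For all $n\ge0$ and $k\in\N$ there is $\pi\in\cP_{k-1}$, with bounded operators as coefficients, such that
\[
\|D_n(\eps)-\pi(\eps)\|\le c\,\eps^{k-1/2},\qquad0<\eps\le1.
\]
The constant $c$ and the coefficients of $\pi$ are bounded uniformly in $\Lambda\ge1$ and $|\zeta|\le c_0$.
\end{proposition}

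\begin{proof}
\emph{Step 1: an integral representation.}
Fix unit vectors $\phi,\psi$ in the range of $\Pi_1$. In $\spr{\phi,D_n(\eps)\psi}$, replace the $m$-th potential from the right by one of its summands $v_m(L_mx-\Lambda R_m)$. Here $L_mx=x_j$, or else $L_mx=x_i-x_j$ and $R_m=0$. Call the result $I(\eps)$. We shall find a monic polynomial $Q$ with simple integer zeros such that
\begin{equation}\label{eq:goal}
|Q(\eps\partial_\eps)^kI(\eps)|\le c\,\eps^{k-1/2},
\end{equation}
with $Q$ and $c$ independent of $\phi,\psi,\Lambda,\zeta$. The proposition then follows from Lemma \ref{lem:euler}, because the coefficients it provides are bounded and, by uniqueness, sesquilinear in $(\phi,\psi)$.

In the sense of distributions, $v_m(y)=\int\widehat v_m(q)e^{iq\cdot y}\dd q$, where $\widehat v_m$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-2$. For $w=(P_0,q_1,\dots,q_n)\in W:=\R^{3N}\times(\R^3)^n$ put
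\[
K_m=L_m^{\mathsf T}q_m,\qquad P_m=P_{m-1}+K_m,\qquad\xi(w)=-\sum_{m=1}^nq_m\cdot R_m .
\]
Then
\begin{equation}\label{eq:I}
I(\eps)=\int_We^{i\Lambda\xi(w)}\big\langle\widehat\phi(P_n),\,G_n(P_n)\widehat v_n(q_n)G_{n-1}(P_{n-1})\cdots\widehat v_1(q_1)G_0(P_0)\widehat\psi(P_0)\big\rangle\dd w,
\end{equation}
where each $G_m$ is one of the functions in Lemma \ref{lem:symbols}. The integrand and all its derivatives $(\eps\partial_\eps)^l$ are bounded by multiples of
\[
\cM(w):=|\widehat\phi(P_n)|\,|\widehat\psi(P_0)|\prod_{m=0}^n\gamma_\eps(P_m)\prod_{m=1}^n|q_m|^{-2}.
\]
Up to a constant, $\int\cM$ is a matrix element of $\gamma_\eps|L_nx|^{-1}\gamma_\eps\cdots|L_1x|^{-1}\gamma_\eps$ between unit vectors. Therefore \eqref{eq:T} and \eqref{eq:Hardy} give, for $J\subset\{1,\dots,n-1\}$ and $r\ge1$,
\begin{equation}\label{eq:major}
\int_W\cM(w)\prod_{m\in J}\I_{\{|P_m|\ge r\}}\dd w\le c\Big(\eps+\frac1r\Big)^{|J|}.
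\end{equation}
Taking $J=\emptyset$, we see that \eqref{eq:I} converges absolutely and that $(\eps\partial_\eps)^lI$ is bounded for every $l$. So we need \eqref{eq:goal} only for small $\eps$.

We call the $2n+1$ linear maps $P_0,\dots,P_n,K_1,\dots,K_n$ on $W$ the \emph{lines}. Put $M=2k^3$ and $a_0=4n+2+\dim W$, and let
\[
Q(z):=\prod_{j=-a_0}^{a_0+M}(z-j).
\]

\smallskip
\emph{Step 2: separation of scales.}
Fix $\lambda>2^n$. For independent variables $t_1,\dots,t_k\in(0,1)$ define $\rho_1<\dots<\rho_{2k}$ by
\[
\rho_1=\lambda,\qquad\rho_{2i}=\rho_{2i-1}/t_i\quad(1\le i\le k),\qquad\rho_{2i+1}=4^{n+1}\rho_{2i}\quad(1\le i<k),
\]
and set
\begin{equation}\label{eq:epsprod}
\eps=1/\rho_{2k}=4^{-(n+1)(k-1)}\lambda^{-1}t_1\cdots t_k .
\end{equation}
Let $\vartheta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The functions
\[
\chi_0(r)=\vartheta(r/\rho_1),\qquad\chi_b(r)=\vartheta(r/\rho_{b+1})-\vartheta(r/\rho_b)\quad(0<b<2k),\qquad\chi_{2k}(r)=1-\vartheta(r/\rho_{2k})
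\]
sum to $1$. With the convention $\rho_0=0$, $\rho_{2k+1}=\infty$, the support of $\chi_b$ lies in $[\rho_b,2\rho_{b+1}]$.

For a map $\mathbf b$ from the set of lines to $\{0,\dots,2k\}$, let $I_{\mathbf b}(t_1,\dots,t_k)$ be the integral \eqref{eq:I} with the extra factor $\prod_y\chi_{\mathbf b(y)}(|y(w)|)$. Write $\theta_i=t_i\partial_{t_i}$. By \eqref{eq:epsprod},
\begin{equation}\label{eq:split}
Q(\eps\partial_\eps)^kI(\eps)=\sum_{\mathbf b}Q(\theta_1)\cdots Q(\theta_k)I_{\mathbf b}.
\end{equation}
If $\Theta$ is a polynomial in $\theta_1,\dots,\theta_k$, then $\Theta I_{\mathbf b}$ is a linear combination of integrals of the same form. In them, each $G_m$ is replaced by some $(\eps\partial_\eps)^lG_m$, and each cut-off by one of its $\theta$-derivatives. These derivatives are bounded and obey the same support restriction. In particular, the new integrands are still bounded by $c\cM$.

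\smallskip
\emph{Step 3: $\mathbf b$ takes all the odd values $1,3,\dots,2k-1$.}
Fix $w$ in the support of the integrand. There are $k$ lines whose lengths $r_1,\dots,r_k$ at $w$ satisfy $r_i\in[\rho_{2i-1},2\rho_{2i}]$. Thus $r_1\ge\lambda$ and $r_{i+1}>4^nr_i$.

Put $s_0=|P_0|\le1$ and $s_m=\min(|P_m|,|K_m|)$ for $m\ge1$. By the triangle inequality, $\max(|P_m|,|K_m|)$ is within a factor $2$ of $\max(s_m,|P_{m-1}|)$. By induction on $m$, the length of every line is within a factor $2^n$ of one of the numbers $s_0,\dots,s_n$. Different $r_i$ must correspond to different indices, and the index $0$ is excluded because $\lambda>2^n$. Hence $|P_m|\ge s_m\ge2^{-n}\lambda>1$ for at least $k$ indices $m\ge1$. None of them is $n$, since $|P_n|\le1$. As $\eps\le1/\lambda$, \eqref{eq:major} gives
\begin{equation}\label{eq:full}
|Q(\theta_1)\cdots Q(\theta_k)I_{\mathbf b}|\le c\lambda^{-k}.
\end{equation}

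\smallskip
\emph{Step 4: $\mathbf b$ omits an odd value $2i-1$.}
Write $t=t_i$ and $\rho=\rho_{2i-1}$. Call a line $y$ \emph{soft} if $\mathbf b(y)<2i-1$ and \emph{hard} otherwise. On the support of the integrand, soft lines have length at most $2\rho$ and hard lines have length at least $\rho/t$. The cut-off of a soft line does not depend on $t$, and that of a hard line depends on $(y,t)$ only through $ty$. We may assume that $P_0$ and $P_n$ are soft, since otherwise $I_{\mathbf b}=0$.

Let $W_0\subset W$ be the common kernel of the soft lines. In $\Theta I_{\mathbf b}$ we substitute
\[
w=w'+\frac\rho t\,w'',\qquad w'\in W_0^\perp,\quad w''\in W_0,
\]
and regard the variables $t_j$, $j\ne i$, as fixed. The soft lines depend only on $w'$ and are jointly injective on $W_0^\perp$. So $|w'|\le c\rho$ on the support. For a hard line,
\[
y(w)=\frac\rho t\,\widetilde y,\qquad\widetilde y:=y(w'')+t\,\frac{y(w')}\rho .
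\]
On the support $|\widetilde y|\ge1$, and $\widetilde y$ is an affine function of $(w'',t)$ with bounded gradient. The number $\widetilde\eps:=\eps\rho/t=\rho_{2i}/\rho_{2k}\le1$ does not depend on $t$. We now examine the factors of the integrand.
\begin{itemize}
\item A soft factor $(\eps\partial_\eps)^lG_m$ does not depend on $w''$, and it depends on $t$ only through $\eps=t\widetilde\eps/\rho$. Since $|P_m|\le2\rho$, Lemma \ref{lem:symbols}(a) bounds all its $t$-derivatives by $c\gamma_\eps(P_m)$. The other soft factors, including $\widehat\phi$ and $\widehat\psi$, depend on neither $w''$ nor $t$.
\item By Lemma \ref{lem:symbols}(c), a hard factor $(\eps\partial_\eps)^lG_m$ equals $(t/\rho)^2$ times the same function evaluated at $(\widetilde P_m,\widetilde\eps,t^2\zeta/\rho^2)$. By Lemma \ref{lem:symbols}(b), all derivatives of the latter in $(w'',t)$ are bounded by $c\gamma_{\widetilde\eps}(\widetilde P_m)\le c(\rho/t)^2\gamma_\eps(P_m)$.
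\item A hard factor $\widehat v_m(q_m)$ equals $(t/\rho)^2\widehat v_m(tq_m/\rho)$. As $|tq_m/\rho|\ge1/\sqrt2$, all derivatives of $\widehat v_m(tq_m/\rho)$ in $(w'',t)$ are bounded by $c(\rho/t)^2|q_m|^{-2}$.
\item A hard cut-off is a function of $\widetilde y$ with uniformly bounded derivatives, because $\rho_b\ge\rho/t$ for $b\ge2i$.
\end{itemize}
Let $a$ be twice the number of hard lines minus $\dim W_0$, so that $|a|\le a_0$. Collecting the powers of $t$ from the hard factors and the Jacobian, we obtain
\[
\Theta I_{\mathbf b}=t^a\iint e^{i\Lambda\xi(w')+i\Lambda\rho\,\xi(w'')/t}\,\Psi(w',w'',t)\dd w'\dd w'',
\]
where $\Psi$ is smooth in $(w'',t)$ and $t^a|\partial_t^j\partial_{w''}^\beta\Psi|\le c(\rho/t)^{\dim W_0}\cM(w)$. By \eqref{eq:major},
\begin{equation}\label{eq:Psi}
t^a\iint|\partial_t^j\partial_{w''}^\beta\Psi|\dd w'\dd w''\le c_{j,\beta}\qquad\text{for all }j,\beta.
\end{equation}

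Suppose first that $\xi$ does not vanish on $W_0$. We take $\Theta=Q(\theta_1)\cdots Q(\theta_k)$ and integrate by parts $M$ times in $w''$. By \eqref{eq:Psi}, $|\Theta I_{\mathbf b}|\le c(t/(\Lambda\rho))^M\le ct^M$.

Suppose next that $\xi$ vanishes on $W_0$. Then the exponential does not depend on $t$. By \eqref{eq:Psi} and Fubini's theorem we may differentiate under the integral sign, and
\[
\Big|\prod_{j=0}^{M-1}(\theta_i-a-j)\,\Theta I_{\mathbf b}\Big|=\big|t^{a+M}\partial_t^M(t^{-a}\Theta I_{\mathbf b})\big|\le ct^M .
\]
The product on the left divides $Q(\theta_i)$. We take for $\Theta$ the product of the remaining factors of $Q(\theta_1)\cdots Q(\theta_k)$. In both cases we have proved
\begin{equation}\label{eq:gap}
|Q(\theta_1)\cdots Q(\theta_k)I_{\mathbf b}|\le ct_i^M .
\end{equation}

\smallskip
\emph{Step 5: choice of the parameters.}
The constants in \eqref{eq:full} and \eqref{eq:gap} do not depend on $\lambda$ or on $t_1,\dots,t_k$. Given a small $\eps$, we evaluate \eqref{eq:split} at
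\[
t_1=\dots=t_k=\eps^{1/(2k^2)},\qquad\lambda=4^{-(n+1)(k-1)}\eps^{-1+1/(2k)} .
\]
Then \eqref{eq:epsprod} holds, $\lambda>2^n$, $\lambda^{-k}=c\eps^{k-1/2}$ and $t_i^M=\eps^k$. This proves \eqref{eq:goal}.
\end{proof}

\section{Expansions of heat kernels}\label{sec:heat}

\subsection{Summation above an intermediate momentum}
For large $\Lambda$ put $J_\Lambda:=[\Lambda^{-6}/4,\Lambda^{-6}]$.

\begin{proposition}\label{prop:window}
Let $f$ be a Schwartz function on $\R$ and let $M\in\N$. There are $k$ and $c$ such that for each large $\Lambda$ there is an operator-valued $\pi_\Lambda\in\cP_k$ with
\[
\|\Pi_\Lambda f(H_\alpha)\Pi_\Lambda-\pi_\Lambda(\alpha)\|\le c\Lambda^{-M},\qquad\alpha\in J_\Lambda.
\]
Consequently, $\spr{\phi,f(H_\alpha)\psi}$ is expandable for all Schwartz functions $\phi,\psi\in\cH$.
\end{proposition}

\begin{proof}
We first treat the resolvent, uniformly for $z$ in $\Sigma_\Lambda:=\{|z|\le\Lambda,\ |\operatorname{Im}z|\ge1/\Lambda\}$. On the range of $\Pi_\Lambda$ consider
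\[
B(\alpha):=\Lambda^2\,\Pi_\Lambda(H_\alpha+\Lambda^2\Pi_\Lambda-z)^{-1}\Pi_\Lambda .
\]
The resolvent identity, applied in both orders, gives
\begin{equation}\label{eq:BS}
(1-B(\alpha))^{-1}=1+\Lambda^2\,\Pi_\Lambda(H_\alpha-z)^{-1}\Pi_\Lambda,\qquad\|(1-B(\alpha))^{-1}\|\le2\Lambda^3 .
\end{equation}

Put $\eps=\Lambda\alpha\le\Lambda^{-5}$ and $\zeta=z/\Lambda^2$, so that $|\zeta|\le c_0$ for large $\Lambda$. The unitary dilation by $\Lambda$, which does not depend on $\alpha$, transforms $B(\alpha)$ into
\[
\Pi_1\big(g^{-1}+\Lambda^{-1}U_\eps^*V_\Lambda U_\eps\big)^{-1}\Pi_1=\sum_{n\ge0}(-\Lambda)^{-n}D_n(\eps).
\]
Let $m=M+6$. We estimate the terms with $n\ge m$ by \eqref{eq:Dn} and apply Proposition \ref{prop:term}, with $k=m$, to the others. This gives
\[
B(\alpha)=\pi(\alpha)+O(\Lambda^{-m}),\qquad\alpha\in J_\Lambda,
\]
where $\pi$ is a polynomial of degree less than $m$ in $\eps$ and $\eps\log\eps$ with uniformly bounded coefficients. In particular, $\pi\in\cP_m$ as a function of $\alpha$, and its oscillation on $J_\Lambda$ is $O(\Lambda^{-5}\log\Lambda)$.

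Let $B_*=B(\Lambda^{-6})$ and $Y=(1-B_*)^{-1}$. For large $\Lambda$ and $\alpha\in J_\Lambda$, both $Y(B(\alpha)-B_*)$ and $Y(\pi(\alpha)-B_*)$ have norm at most $1/\Lambda$. Their difference is $O(\Lambda^{3-m})$. The Neumann series therefore gives
\[
(1-B(\alpha))^{-1}=\sum_{j=0}^{m-1}\big[Y(\pi(\alpha)-B_*)\big]^jY+O(\Lambda^{6-m}).
\]
By \eqref{eq:BS}, the operator $\Pi_\Lambda(H_\alpha-z)^{-1}\Pi_\Lambda$ is thus within $c\Lambda^{-M}$ of an element of $\cP_{m^2}$ on $J_\Lambda$. For fixed $\Lambda$, the coefficients of this element are bounded on $\Sigma_\Lambda$. They are measurable in $z$, because the coefficients in Proposition \ref{prop:term} are obtained by successive limits from continuous functions of $\zeta$.

The function $f$ has an extension $\widetilde f$ to $\C$, supported in $|\operatorname{Im}z|\le1$, with $|\bar\partial\widetilde f(z)|\le c|\operatorname{Im}z|^{M+2}(1+|z|)^{-M-2}$. The Helffer--Sj\"ostrand formula (see \cite{Davies}) states that
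\[
f(H_\alpha)=\frac1\pi\int_{\C}\bar\partial\widetilde f(z)\,(H_\alpha-z)^{-1}\dd^2z .
\]
The complement of $\Sigma_\Lambda$ contributes $O(\Lambda^{-M})$. Integrating the above approximation over $\Sigma_\Lambda$ proves the first assertion. The second follows from Lemma \ref{lem:glue} with $\beta=\Lambda^{-6}$, since $\|(1-\Pi_\Lambda)\phi\|$ decays faster than any power of $\Lambda$ for a Schwartz function $\phi$.
\end{proof}

\subsection{Pointwise expansions}

\begin{proof}[Proof of Theorem \ref{th:heat}]
Since $H_\alpha>-c_*$, we have $e^{-tH_\alpha}=f(H_\alpha)$ for a Schwartz function $f$ independent of $\alpha$. So we consider a general Schwartz function $f$. Fix a real $\eta\in C_c^\infty(\Omega)$ and $s\in\N$. By the Sobolev embedding theorem, it suffices to prove that $\eta f(H_\alpha)\eta$ is expandable in $\cB(H^{-s},H^s)$.

Let $\chi_\Lambda=\vartheta(2|P|/\Lambda)$, with $\vartheta$ as in Section \ref{sec:series}, so that $\chi_\Lambda\Pi_\Lambda=\chi_\Lambda$. Choose $\eta_1\in C_c^\infty(\Omega)$ equal to $1$ near the support of $\eta$. Then
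\[
\eta(1-\chi_\Lambda)=\eta(1-\chi_\Lambda)\eta_1-\eta\chi_\Lambda(1-\eta_1).
\]
The convolution kernel of $\chi_\Lambda$ is a rescaled Schwartz function. Hence the norm of the last term in $\cB(L^2,H^s)$ decays faster than any power of $\Lambda$. By Lemma \ref{lem:regularity}, for $m=s+M$,
\[
\|\eta S_\alpha^m\|_{L^2\to H^s}\le c,\qquad\|\eta S_\alpha^m-\eta\chi_\Lambda S_\alpha^m\|_{L^2\to H^s}\le c\Lambda^{-M},
\]
uniformly in $\alpha$. We write $f(H_\alpha)=S_\alpha^mf_m(H_\alpha)S_\alpha^m$, where $f_m(r)=(r+c_*)^{2m}f(r)$ is bounded. Using the last estimates and their adjoints, we get
\[
\big\|\eta f(H_\alpha)\eta-\eta\chi_\Lambda\,\Pi_\Lambda f(H_\alpha)\Pi_\Lambda\,\chi_\Lambda\eta\big\|_{H^{-s}\to H^s}\le c\Lambda^{-M}.
\]
The operator $\eta\chi_\Lambda$ does not depend on $\alpha$, and its norm in $\cB(L^2,H^s)$ is $O(\Lambda^s)$. By Proposition \ref{prop:window} with $M+2s$ in place of $M$, the operator $\eta f(H_\alpha)\eta$ is within $c\Lambda^{-M}$ of an element of $\cP_k$ on $J_\Lambda$, with $k$ independent of $\Lambda$. Lemma \ref{lem:glue} now gives the claim.
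\end{proof}

\section{Expansions of bound states}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Take a real $f\in C_c^\infty(\R)$ which equals $1$ near $E_0$ and whose support contains no other point of the spectrum of $H_0$ in $\cH'$. By Lemma \ref{lem:resolvent}, for small $\alpha$ the restriction of $f(H_\alpha)$ to $\cH'$ is the rank $\nu$ spectral projection for $E_1(\alpha),\dots,E_\nu(\alpha)$, and it converges in norm as $\alpha\to0$.

The set $C_c^\infty(\Omega)\cap\cH'$ is dense in $\cH'$. Choose $\phi_1,\dots,\phi_\nu$ in it such that the vectors $f(H_0)\phi_i$ are linearly independent. By Proposition \ref{prop:window}, the matrices
\[
\Gamma(\alpha)=\big(\spr{\phi_i,f(H_\alpha)\phi_j}\big)_{i,j},\qquad\Gamma_1(\alpha)=\big(\spr{\phi_i,H_\alpha f(H_\alpha)\phi_j}\big)_{i,j}
\]
are expandable, and $\Gamma(\alpha)$ has a positive definite limit. The vectors
\[
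\varphi_{i,\alpha}=\sum_j\big(\Gamma(\alpha)^{-1/2}\big)_{ji}\,f(H_\alpha)\phi_j
\]
form an orthonormal basis of the spectral subspace. They are expandable in $C^\infty(\Omega)$ by Theorem \ref{th:heat}. The matrix of $H_\alpha$ in this basis is $\mathsf h=\Gamma^{-1/2}\Gamma_1\Gamma^{-1/2}$, which is expandable. This proves (a) and (b).

For (c) we use Rellich's diagonalization argument over a larger field. Let $\mathbb K$ be the field of germs at $-\infty$ of real semialgebraic functions of a variable $L$. It is real closed, and its elements are algebraic functions of at most polynomial growth; see \cite{BPR}. With $L=\log\alpha$, the expansion of $\mathsf h$ is a formal series $\sum_j\alpha^j\mathsf h_j$ of Hermitian matrices over $\mathbb K[i]$.

Every such series can be diagonalized by a unitary matrix over $\mathbb K[i][[\alpha]]$. We prove this by induction on $\nu$. There is nothing to do if all $\mathsf h_j$ are scalar. Otherwise let $\mathsf h_m$ be the first non-scalar coefficient. The spectral theorem holds over a real closed field, so we may assume that $\mathsf h_m$ is diagonal. Its distinct eigenvalues define at least two blocks, and the commutator with $\mathsf h_m$ is invertible on block off-diagonal matrices. For $j=1,2,\dots$ in turn, we remove the off-diagonal blocks at order $m+j$ by conjugating with $\exp(\alpha^j\mathsf s_j)$ for a suitable skew-Hermitian $\mathsf s_j$. The series becomes block diagonal, and the induction hypothesis applies to each block.

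Now truncate the diagonalizing series before order $k$ and substitute $L=\log\alpha$. The resulting matrix is unitary up to $O(\alpha^{k-1/2})$, and it diagonalizes $\mathsf h(\alpha)$ up to the same error. By the min--max principle, the eigenvalues of $\mathsf h(\alpha)$ agree with the truncated diagonal entries up to $O(\alpha^{k-1/2})$. If the formal diagonal entries are ordered lexicographically, then their truncations are in non-decreasing order for small $\alpha$. This proves (c).
\end{proof}

\begin{remark}\label{rem:moving}
The assertions about eigenvalues did not use Lemma \ref{lem:regularity}. They also hold for $N+1$ moving particles with masses $m_0,\dots,m_N>0$ and total momentum zero. In coordinates relative to particle $0$, the potential satisfies (A2) with $\mathcal R=\{0\}$, and
\[
T_\alpha=\sum_{j=0}^Nm_j\tau_\alpha(p_j/m_j),\qquad U_\alpha=\bigotimes_{j=0}^Nu_j(\alpha p_j/m_j),\qquad p_0=-(p_1+\dots+p_N),
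\]
where each $u_j$ satisfies (A1). The estimates \eqref{eq:T} and Lemmas \ref{lem:symbols} and \ref{lem:resolvent} hold with the same proofs. Propositions \ref{prop:term} and \ref{prop:window} use nothing else about $T_\alpha$ and $U_\alpha$. This covers no-pair positronium, and molecules without the Born--Oppenheimer approximation.
\end{remark}

\section{Convergence in the one-electron Coulomb model}\label{sec:herbst}

\subsection{Reduction to a convolution equation}
Fix $n>\ell\ge0$. On radial momentum functions in $L^2((0,\infty),\mathrm dp)$ with angular momentum $\ell$, the operator $1/|x|$ has the kernel $\pi^{-1}Q_\ell\big((p^2+p'^2)/(2pp')\big)$, where $Q_\ell$ now denotes the Legendre function of the second kind \cite[Section 8]{BetheSalpeter}. Let $K$ be the convolution operator on $L^2(\R)$ with kernel
\begin{equation}\label{eq:kernel}
\frac1\pi Q_\ell(\cosh t)=\sum_{\lambda\in\N}c_\lambda e^{-\lambda|t|},\qquad0\le c_\lambda\le\frac c\lambda .
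\end{equation}
The series and the bound hold because $Q_\ell(\cosh t)$ is a positive multiple of
\[
e^{-(\ell+1)|t|}\,{}_2F_1\big(\tfrac12,\ell+1;\ell+\tfrac32;e^{-2|t|}\big).
\]
The operator $K$ is bounded and non-negative. It represents $|p|^{-1/2}|x|^{-1}|p|^{-1/2}$ in the variable $\log p$.

For $0<\mu<1$ put $E=\sqrt{1-\mu^2}$, $p=\mu r$, $r=e^t$ and $\omega=\sqrt{1+\mu^2r^2}$. Define
\begin{equation}\label{eq:w}
w_\mu(t):=\frac{\mu p}{\omega-E}=\frac{r(E+\omega)}{1+r^2}=Ew_0(t)+\delta(t),\qquad w_0=\frac{2r}{1+r^2},\quad\delta=\frac{\mu^2r}{E+\omega}.
\end{equation}
The Birman--Schwinger operator of $h_\kappa$ at energy $E$ is unitarily equivalent to $(\kappa/\mu)w_\mu^{1/2}Kw_\mu^{1/2}$. The operators $w_\mu^{1/2}Kw_\mu^{1/2}$, $Kw_\mu$ and $B_\mu:=K^{1/2}w_\mu K^{1/2}$ have the same non-zero spectrum, with the same algebraic multiplicities.

The operator $B_0$ corresponds to the non-relativistic hydrogen atom at energy $-1/2$. It is compact, and by Bohr's formula its non-zero eigenvalues are $1/j$, $j>\ell$, all simple. Since $\|w_\mu-w_0\|_\infty=O(\mu)$, for small $\mu$ the $(n-\ell)$-th largest eigenvalue $b(\mu)$ of $B_\mu$ is simple and continuous in $\mu$, and it tends to $1/n$. By the Birman--Schwinger principle,
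\begin{equation}\label{eq:param}
E_{n\ell}(\kappa)=\sqrt{1-\mu^2}\qquad\text{for}\qquad\kappa=\mu/b(\mu).
\end{equation}
By continuity, every small $\kappa>0$ arises in this way.

\subsection{A holomorphic family of operators}
We cut the line into a non-relativistic part, a relativistic part and a long interval between them. On that interval we use series with logarithms, as in the Frobenius method.

Let $t_0\ge1$ and $0<\mu<e^{-2t_0}$. Put
\[
L=\log(1/\mu)-2t_0,\qquad q=e^{-L}=e^{2t_0}\mu,\qquad\xi=qL,
\]
and
\[
I_-=(-\infty,t_0),\qquad I_0=[t_0,t_0+L],\qquad I_+=(t_0+L,\infty).
\]
We identify $L^2(I_\pm)$ with $L^2(0,\infty)$ by using the distance $\sigma$ to $I_0$ as the variable. On $I_0$ we write $s=t-t_0$, $x=e^{-s}$ and $y=e^{s-L}$.

Let $\cX$ be the weighted $\ell^1$-space with basis $e_{abj}$, indexed by integers $a,b\ge0$ and $0\le j\le a$, where $\|e_{abj}\|=2^j$. Let $\cX'$ be the closed span of the $e_{abj}$ with $j<a$. We associate with $e_{abj}$ the function $x^ay^bs^j/j!$ on $I_0$, which is bounded by $1$. This defines a bounded map
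\[
\iota_\mu:\ \mathcal Y:=L^2(I_-)\oplus\cX\oplus L^2(I_+)\longrightarrow L^2(\R).
\]
The space $\mathcal Y$ does not depend on $\mu$. The map $\iota_\mu$ need not be injective.

\begin{lemma}\label{lem:lift}
There is a holomorphic family $\cK(q,\xi)$ of bounded operators on $\mathcal Y$, defined for independent complex variables $|q|,|\xi|<1$, such that
\[
\iota_\mu\cK(q,\xi)=Kw_\mu\iota_\mu
\]
whenever $(q,\xi)$ comes from $\mu$ as above. The restriction of $\cK(q,\xi)$ to $\cX\oplus L^2(I_+)$ has norm at most $ce^{-t_0}$, where $c$ does not depend on $t_0$.
\end{lemma}

\begin{proof}
We first represent multiplication by $w_\mu$, with $\mu=e^{-2t_0}q$ complex. On $I_-$, formula \eqref{eq:w} is holomorphic in $q$ with values in $L^\infty$. On $I_+$ and $I_0$, respectively,
\[
w_\mu=\frac{\mu p\,(E+\sqrt{1+p^2})}{p^2+\mu^2}\quad(p=e^{\sigma-t_0}),\qquad
w_\mu=e^{-t_0}x\,\frac{E+\sqrt{1+e^{-2t_0}y^2}}{1+e^{-2t_0}x^2}.
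\]
The first expression is holomorphic with values in $L^\infty$ and is bounded by $ce^{-t_0}$. The second is a power series in $(x,y)$, divisible by $x$, whose coefficients have $\ell^1$-norm at most $ce^{-t_0}$. Multiplication by $x$ or $y$ shifts an index of $e_{abj}$. So $w_\mu$ acts holomorphically from $\cX$ to $\cX'$, with norm at most $ce^{-t_0}$.

It remains to represent $K$ by a uniformly bounded holomorphic family of maps from $L^2(I_-)\oplus\cX'\oplus L^2(I_+)$ to $\mathcal Y$. The values at the endpoints $s=0$ and $s=L$ are given by the functionals
\[
e_{abj}(0):=q^b\,\I_{\{j=0\}},\qquad e_{abj}(L):=q^{a-j}\xi^j/j! .
\]
These are holomorphic in $(q,\xi)$ and have norm at most $1$ on $\cX$.

Let $e=e_{abj}$ with $j<a$, let $\lambda\in\N$, and put $m=b-a\pm\lambda$. Define
\[
e^\pm:=\sum_{i=0}^j\frac{(-1)^i}{m^{i+1}}\,e_{a,b,j-i}\quad\text{if }m\ne0,\qquad e^\pm:=e_{a,b,j+1}\quad\text{if }m=0.
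\]
The associated functions satisfy $(\partial_s\pm\lambda)e^\pm=e$, and $\|e^\pm\|\le4\|e\|/(1+|m|)$. The integrals of $\exp(-\lambda|s-s'|)\,e(s')$ over $0<s'<s$ and over $s<s'<L$ are therefore represented by
\[
A_\lambda^+e:=e^+-e^+(0)\,x^\lambda\qquad\text{and}\qquad A_\lambda^-e:=e^-(L)\,y^\lambda-e^-,
\]
where $x^\lambda=e_{\lambda00}$ and $y^\lambda=e_{0\lambda0}$. By \eqref{eq:kernel}, the components of $Ke$ on $I_-$, $I_0$ and $I_+$ are
\[
\sum_\lambda c_\lambda(A_\lambda^-e)(0)\exp(-\lambda\sigma),\qquad
\sum_\lambda c_\lambda(A_\lambda^+e+A_\lambda^-e),\qquad
\sum_\lambda c_\lambda(A_\lambda^+e)(L)\exp(-\lambda\sigma).
\]
These series converge absolutely and have norm at most $c\|e\|$, uniformly in $a,b,j,q,\xi$. For the outer two we use $\sum c_\lambda\lambda^{-1/2}<\infty$. For the middle one we use
\[
\sup_{a,b}\ \sum_\lambda\frac{c_\lambda}{1+|b-a\pm\lambda|}<\infty,
\]
which follows from the Cauchy--Schwarz inequality.

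Next let $f\in L^2(I_-)$ and $f_\lambda=\int_0^\infty e^{-\lambda\sigma}f\dd\sigma$, so that $|f_\lambda|\le\lambda^{-1/2}\|f\|$. Then $Kf$ equals $\sum c_\lambda f_\lambda x^\lambda$ on $I_0$ and $\sum c_\lambda f_\lambda q^\lambda e^{-\lambda\sigma}$ on $I_+$. Its component on $I_-$ does not depend on $(q,\xi)$. The case $f\in L^2(I_+)$ is symmetric, with $y$ in place of $x$. All the series above converge in operator norm, uniformly in $(q,\xi)$, so their sums are holomorphic. Composing the representations of $w_\mu$ and $K$ gives $\cK$.
\end{proof}

\subsection{Convergence and the first logarithmic term}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Let $\mathcal C$ be the circle $|z-n|=1/2$. Choose $\phi\in C_c(\R)$ such that the Riesz projection of $Kw_0$ at $1/n$ has non-zero expectation in $\phi$. For small $\mu\ge0$, the function
\[
F(z,\mu):=\spr{\phi,(1-zKw_\mu)^{-1}\phi}
\]
is regular on $\mathcal C$ and has exactly one pole inside it. The pole is simple and lies at $\eta(\mu):=1/b(\mu)$. Hence
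\begin{equation}\label{eq:eta}
\eta(\mu)=\oint_{\mathcal C}zF(z,\mu)\dd z\Big/\oint_{\mathcal C}F(z,\mu)\dd z,
\end{equation}
and the denominator has a non-zero limit as $\mu\to0$.

Fix $t_0$ so large that $\phi$ is supported in $I_-$ and that, for small $\mu\ge0$, the norm of $Kw_\mu$ on $L^2(t_0,\infty)$ is less than $1/(n+1)$. We also require the bound $ce^{-t_0}$ in Lemma \ref{lem:lift} to be less than $1/(n+1)$. Write $\cK$ in block form with respect to $L^2(I_-)$ and $\cX\oplus L^2(I_+)$. The Schur complement
\[
\mathcal S(z,q,\xi):=1-z\cK_{11}-z^2\cK_{12}(1-z\cK_{22})^{-1}\cK_{21}
\]
is holomorphic for $|z|<n+1$ and $|q|,|\xi|<1$. Suppose that $(q,\xi)$ comes from a small $\mu>0$. Expanding the inverse in a Neumann series and using Lemma \ref{lem:lift} term by term, we see that $\mathcal S$ equals the Schur complement of $1-zKw_\mu$ on $L^2(I_-)$.

As $\mu\to0$, we have $(q,\xi)\to(0,0)$ and $Kw_\mu\to Kw_0$ in norm. So $\mathcal S(z,0,0)$ is the Schur complement of $1-zKw_0$, which is invertible for $z\in\mathcal C$. Consequently,
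\[
F(z,\mu)=\spr{\phi,\mathcal S(z,q,\xi)^{-1}\phi},
\]
and the right side is holomorphic near $\mathcal C\times\{(0,0)\}$. The pair $(q,\xi)$ is a linear function of $(\mu,\mu\log\mu)$. By \eqref{eq:eta}, $\eta(\mu)$ is the value at $(\mu,\mu\log\mu)$ of a function which is holomorphic near $0\in\C^2$ and equals $n$ at $0$.

By \eqref{eq:param},
\[
\kappa=\mu\eta,\qquad\kappa\log\kappa=(\mu\log\mu)\,\eta+\mu\,\eta\log\eta .
\]
These formulas define a holomorphic map of the two variables $(\mu,\mu\log\mu)$, with Jacobian determinant $n^2$ at the origin. By the inverse function theorem, $\mu$ is a holomorphic function of $(\kappa,\kappa\log\kappa)$, and so is $E_{n\ell}(\kappa)=\sqrt{1-\mu^2}$.

It remains to prove \eqref{eq:LOR}. Let $\ell=0$, let $\psi$ be a normalized eigenvector of $B_0$ for $1/n$, and put $f=K^{1/2}\psi$. Then $f=nKw_0f$ and $\spr{f,w_0f}=1/n$. The hydrogen eigenfunctions in momentum space \cite[Section 8]{BetheSalpeter} give, up to a phase,
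\[
f=\sqrt{\frac2{\pi n}}\,\sin(2n\arctan r).
\]
In particular $\int_0^\infty f^2\dd r=2$ and $r^2f^2=8n/\pi+O((1+r)^{-2})$.

We regard $B_\mu$ as the perturbation of $EB_0$ by $K^{1/2}\delta K^{1/2}$, which has norm $O(\mu)$. Since
\[
\frac1{E+\omega}=\frac12-\frac{\mu^2r^2}{2(1+\omega)^2}+O(\mu^2),\qquad\int_0^\infty\frac{\mathrm dr}{(1+\omega)^2}=\frac2{3\mu},
\]
the first-order term is
\[
\spr{f,\delta f}=\mu^2\int_0^\infty\frac{f^2}{E+\omega}\dd r=\mu^2-\frac{8n}{3\pi}\mu^3+O(\mu^4).
\]

For the second-order term put $v=K^{1/2}\delta f$. The function $\delta f=\mu^2rf/(E+\omega)$ of $t$ satisfies
\[
\|\delta f\|_\infty+\|\partial_t(\delta f)\|_2=O(\mu^2),\qquad\|\delta f\|_2^2=\frac{2n}\pi\mu^4\log\frac1\mu+O(\mu^4).
\]
The kernel of $K$ is $\pi^{-1}\log\coth(|t|/2)$. It is even, has integral $\pi/2$ and has a finite second moment. Hence
\[
\|v\|^2=\frac\pi2\|\delta f\|_2^2+O(\mu^4)=n\mu^4\log\frac1\mu+O(\mu^4),\qquad\spr{v,B_0v}=\int w_0|K\delta f|^2\dd t=O(\mu^4).
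\]
Let $v^\perp$ be the component of $v$ orthogonal to $\psi$, and note that $|\spr{\psi,v}|^2=O(\mu^4)$. The Schur complement with respect to $\psi$ gives
\[
b(\mu)=\frac En+\spr{f,\delta f}+\spr{v^\perp,(1/n-B_0)^{-1}v^\perp}+O(\mu\|v\|^2).
\]
On the orthogonal complement of $\psi$ we have $|(1/n-B_0)^{-1}-n|\le cB_0$. Therefore
\[
b(\mu)=\frac1n+\Big(1-\frac1{2n}\Big)\mu^2-\frac{8n}{3\pi}\mu^3-n^2\mu^4\log\mu+O(\mu^4).
\]
Solving $\mu=\kappa b(\mu)$, we find
\[
\mu=\frac\kappa n+\Big(1-\frac1{2n}\Big)\frac{\kappa^3}{n^2}-\frac{8\kappa^4}{3\pi n^2}-\frac{\kappa^5\log\kappa}{n^2}+O(\kappa^5).
\]
Substitution into $E_{n0}=1-\mu^2/2-\mu^4/8+O(\mu^6)$ gives \eqref{eq:LOR}.
\end{proof}

\end{document}
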